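\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\kk}{\Bbbk}
\newcommand{\T}{\mathfrak{T}}
\newcommand{\D}{\mathfrak{D}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\map}{\operatorname{Map}}
\newcommand{\mult}{\operatorname{mult}}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}

\title[Valuations and tropical curves]{Extensions of valuations and
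tropical curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Nishinou and Siebert that
rational curves on a complete toric variety are counted by tropical
curves. The algebraic count is the degree of a field extension. The
tropical curves turn out to be the extensions of one valuation, and
their multiplicities are the ramification indices.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction.}

Mikhalkin discovered that curves on a toric surface can be enumerated
by counting piecewise linear graphs in the plane \cite{mikhalkin}. For
rational curves Nishinou and Siebert extended this to toric varieties
of any dimension, with orbits of subtori as incidence conditions
(\cite{NS}, Theorem~8.3). They degenerate the toric variety, classify
the limit curves and their log structures, and smooth these by log
deformation theory.

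Several other proofs are now known. Tyomkin \cite{tyomkin1} uses toric
stacks, and Mandel and Ruddat \cite{MR} work in log Gromov--Witten
theory. A.~Gross \cite{gross} tropicalizes the moduli space and
applies the comparison of algebraic with tropical intersection theory.
Ranganathan \cite{ranganathan} identifies a Berkovich skeleton of the
space of log stable maps and applies the multiplicity formula of
Sturmfels and Tevelev \cite{ST}. The most elementary proof we know is
a second one by Tyomkin \cite{tyomkin2}, which also covers cross-ratio
constraints and positive characteristic. He tropicalizes by stable
reduction and introduces coordinates on the set of curves with given
tropicalization. He then counts the lifts of a tropical curve by
showing that the incidence equations are a deformation of a
homomorphism of tori.

The purpose of this paper is to prove the theorem without lifting any
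curves and without any general theorem of tropical geometry. Up to a
symmetry factor, the algebraic count is the degree of the extension of
function fields $F/K$ given by the evaluation map. Move the affine
constraints slightly, so that their coordinates become linearly
independent over $\QQ$. They then define a valuation $\nu$ on $K$. An
extension of $\nu$ to $F$ measures distances between the special
points of the generic curve, and hence defines a tree. Linear
independence forces this tree to be trivalent. It also forces distinct
monomials in suitable coordinates to have distinct values, so that the
tree determines the extension. Thus the extensions of $\nu$ are in
\emph{bijection} with the tropical curves, and the theorem becomes the
classical fact that $[F:K]$ is the sum of the ramification indices. We
include the few lines that prove this fact. Beyond basic algebraic and
toric geometry we quote only two textbook statements on completions of
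valued fields.

The argument just described occupies Section~\ref{sect valuations}.
Sections~\ref{sect tropical}--\ref{sect algebraic} recall the
definitions of \cite{NS} and rewrite the two counts in terms of
evaluation maps. The theorem itself is stated and deduced in
Section~\ref{sect main}, as Theorem~\ref{main theorem}.

Many ingredients are borrowed. The parametrization of rational curves
in Section~\ref{sect algebraic} is used in \cite{gross},
\cite{ranganathan} and \cite{tyomkin2}. Our coordinates attached to a
rooted tree are those of the charts of De~Concini and Procesi
\cite{DP}, and similar ones are central to \cite{tyomkin2}.
Determinants of evaluation maps serve as multiplicities in \cite{GM}
and \cite{GKM}, and their agreement with lattice indices is known, see
for example \cite{goldner}, Proposition~2.5. Tropicalization by
valuations goes back to Bieri and Groves \cite{BG}. Preimages of
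monomial valuations, and multiplicities attached to them, are studied
in great generality in \cite{ducros} and \cite{GJR}. Finally,
Corollary~\ref{degree formula} could also be extracted from \cite{ST}
and \cite{SS}. What we believe to be new is the direct proof by
irrational constraints.
\smallskip

\noindent
\emph{Conventions.}\ \
The ground field $\kk$ is algebraically closed of characteristic~$0$.
For a lattice $\Lambda$ we write $\GG(\Lambda)$ for the torus with
cocharacter lattice $\Lambda$, $\chi^m$ for its characters, and
$z\mapsto z^v$ for the cocharacter $v\in\Lambda$. We call a point of
$\Lambda_\RR$ \emph{irrational} if it lies in no rational linear
hyperplane, that is, if its coordinates are linearly independent over
$\QQ$. Irrational points are dense. If $B$ is a homomorphism between
lattices of equal rank and $B(b)$ is irrational, then $\det B\neq0$
and $b$ is irrational.

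The following data are fixed throughout.
\begin{enumerate}
\item A lattice $N$ of rank $n\ge2$ and a complete fan $\Sigma$ in
$N_\QQ$, with toric variety $X$ and big torus $T=\GG(N)$.
\item A \emph{degree}, that is, a map $\Delta:N\setminus\{0\}\to\NN$
whose support is finite and lies on the rays of $\Sigma$. Let
$v_1,\ldots,v_e$ be a list containing each $v$ exactly $\Delta(v)$
times, and let $G$ be the group of permutations $g$ of
$\{1,\ldots,e\}$ with $v_{g(j)}=v_j$ for all $j$.
\item Linear subspaces $\bL=(L_1,\ldots,L_l)$ of $N_\QQ$ of
codimensions $d_i+1\ge1$, with $\sum_i d_i=e+n-3$.
\end{enumerate}
We assume $\sum_jv_j=0$, since otherwise there are neither algebraic
nor tropical curves of degree $\Delta$. As is implicit in \cite{NS} we
take $e\ge3$, see Remark~\ref{few ends}. From now on
\[
\Lambda=\bigoplus_{i=1}^l N/(L_i\cap N),\qquad
Y=\GG(\Lambda)=\prod_{i=1}^l T/\GG(L_i\cap N).
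\]
The rank of $\Lambda$ is $r=n+e+l-3$.

\section{Tropical curves}\label{sect tropical}

This section contains only definitions, taken from \cite{NS}. Our
trees are finite, have vertices of valence at least three, and have
unbounded edges, which we call \emph{legs}. The set of vertices of a
tree $\Gamma$ is $\Gamma^{[0]}$. An oriented edge $E$ starts at
$\partial^-E$ and, if bounded, ends at $\partial^+E$.

\begin{definition}
A \emph{(rational, marked) tropical curve} $(\Gamma,\bE,h)$ consists
of a tree $\Gamma$ with positive integral edge weights $w(E)$, a tuple
$\bE=(E_1,\ldots,E_l)$ of not necessarily distinct edges, and a proper
map $h:\Gamma\to N_\RR$. The map sends vertices to $N_\QQ$ and embeds
each edge into a line of rational slope. For an oriented edge $E$ let
$u_E\in N$ be the primitive vector in the direction of $h(E)$. At each
vertex the \emph{balancing condition} $\sum w(E)u_E=0$ must hold, the
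sum being over the adjacent edges, oriented outwards.

The curve has \emph{degree} $\Delta$ if the vectors $w(E)u_E$ of its
legs are $v_1,\ldots,v_e$ in some order. Isomorphisms are
homeomorphisms of trees compatible with $w$, $\bE$ and $h$.
\end{definition}

An \emph{affine constraint} is a tuple $\bA=(A_1,\ldots,A_l)$ of
translates $A_i\subset N_\QQ$ of the $L_i$, or equivalently a point
$\bA\in\Lambda_\QQ$. Let $\T(\bA)$ be the set of isomorphism classes
of tropical curves of degree $\Delta$ with $h(E_i)\cap
A_i\neq\emptyset$ for all $i$.

\begin{definition}\label{general}
The constraint $\bA$ is \emph{general} if every curve in $\T(\bA)$ is
trivalent and maps no vertex to $\bigcup_iA_i$.
\end{definition}

Definition~2.3 of \cite{NS} imposes in addition an injectivity
condition on $h$, which we shall not need.

Let $\bA$ be general and $(\Gamma,\bE,h)\in\T(\bA)$. Then
$u_{E_i}\notin L_i$, for otherwise a vertex of $E_i$ would map to
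$A_i$. Put $N_i=(\QQ u_{E_i}+L_i)\cap N$. Orient all edges away from
some vertex $V_0$ and consider
\begin{align*}
\Phi:\map(\Gamma^{[0]},N)&\longrightarrow
\prod_{E\text{ bounded}}N/\ZZ u_E\times\prod_{i=1}^lN/N_i,\\
f&\longmapsto\big((f(\partial^+E)-f(\partial^-E))_E,\,
(f(\partial^-E_i))_i\big).
\end{align*}
Both lattices have rank $n(e-2)$, because $\Gamma$ has $e-2$ vertices
and $e-3$ bounded edges. Define
\[
\D=|\det\Phi|,\qquad
\delta_i=[N_i:\ZZ u_{E_i}+(L_i\cap N)],\qquad
w(\Gamma,\bE)=\prod_{E\text{ bounded}}w(E)\cdot\prod_{i=1}^lw(E_i).
\]
The \emph{multiplicity} of the curve is
\[
\mult(\Gamma,\bE,h)=w(\Gamma,\bE)\cdot\D\cdot\prod_{i=1}^l\delta_i.
\]
For injective $\Phi$ the number $\D$ is the lattice index used in
\cite{NS}. Otherwise the curve counts zero. This second case can occur
only for special $\bA$, see Remark~\ref{existence}.

\section{Tropical evaluation maps}\label{sect evaluation}

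We rewrite the weighted number of tropical curves as a sum of
determinants. Suppose a tree has legs labelled $p_1,\ldots,p_e$, and
possibly further legs. For an oriented edge $E$ put
\[
v_E=\sum_{E\text{ points towards }p_j}v_j,
\]
where the leg $p_j$ points towards itself. If the legs of a tropical
curve are labelled in such a way that $p_j$ has weighted direction
$v_j$, then balancing says that $w(E)u_E=v_E$ for all $E$.

A \emph{shape} $\theta=(\Gamma,\bE)$ is a trivalent tree with legs
$p_1,\ldots,p_e$ together with an $l$-tuple of edges. There are
finitely many shapes up to isomorphism. Orient $\Gamma$ away from a
vertex $V_0$. Given $h_0\in N_\RR$, a number $\ell_E$ for each bounded
edge, and numbers $s_1,\ldots,s_l$, put
\[
h(V)=h_0+\sum_{E\text{ between }V_0\text{ and }V}\ell_Ev_E,\qquad
B_\theta(h_0,\ell,s)=\big(h(\partial^-E_i)+s_iv_{E_i}\bmod L_i\big)_i.
\]
This defines a homomorphism $B_\theta:N\oplus\ZZ^{e-3}\oplus\ZZ^l\to
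\Lambda$ of lattices of rank $r$. Let $\sigma_\theta$ be the open cone
given by $\ell_E>0$ and $0<s_i<\ell_{E_i}$, where legs have infinite
length. If no $v_E$ vanishes, a rational point of $\sigma_\theta$ is
the same as a labelled tropical curve of shape $\theta$ with a
rational point in the interior of each $E_i$. The map $B_\theta$
records the images of these $l$ points.

\begin{lemma}\label{mult is det}
Let $\bA$ be general. If a curve in $\T(\bA)$ has shape $\theta$ for
some labelling, then its multiplicity is $|\det B_\theta|$.
\end{lemma}

\begin{proof}
Divide the column of $\ell_E$ by $w(E)$ and the column of $s_i$ by
$w(E_i)$. This extracts the factor $w(\Gamma,\bE)$ and replaces each
$v_E$ by $u_E$. The column of $s_i$ is now $\delta_i$ times a
generator of $N_i/(L_i\cap N)$. Hence the remaining determinant is
$\pm\prod_i\delta_i$ times that of the induced map
\[
B':N\oplus\ZZ^{e-3}\longrightarrow\prod_iN/N_i.
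\]
Since $\Gamma$ is a tree, $f(V_0)$ and the differences
$f(\partial^+E)-f(\partial^-E)$ are coordinates on
$\map(\Gamma^{[0]},N)$. So the first component of $\Phi$ is surjective
with kernel $N\oplus\bigoplus_E\ZZ u_E$. On this kernel the second
component is $B'$. Thus $|\det B'|=\D$.
\end{proof}

\begin{lemma}\label{sum over shapes}
If $\bA$ is general, then for all $a\in\Lambda_\RR$ sufficiently close
to $\bA$
\[
|G|\sum_{\T(\bA)}\mult(\Gamma,\bE,h)=
\sum_{\theta:\ a\in B_\theta(\sigma_\theta)}|\det B_\theta|.
\]
\end{lemma}

\begin{proof}
By Lemma~\ref{mult is det} only shapes with $\det B_\theta\neq0$
matter on either side. For such a shape no $v_E$ vanishes, because no
column does. The rational point $B_\theta^{-1}(\bA)$ does not lie on
the boundary of $\sigma_\theta$. Indeed, after contracting the edges
of length zero, a boundary point would give a tropical curve that
meets all $A_i$ and either is not trivalent or has a vertex on some
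$A_i$. So the right-hand side is constant near $\bA$, and we may take
$a=\bA$. It then counts the labelled curves in $\T(\bA)$ with their
multiplicities.

It remains to see that the $|G|$ labellings of a curve with $\D\neq0$
are pairwise non-isomorphic. An automorphism of the curve fixes $E_1$
pointwise. If it is not the identity, it therefore interchanges two
edges at some fixed vertex $V$. By balancing, all three edges at $V$
are then parallel to one vector $u\in N\setminus\{0\}$. The map
sending $V$ to $u$ and all other vertices to $0$ lies in the kernel of
$\Phi$, a contradiction.
\end{proof}

\begin{remark}\label{existence}
A vertex of higher valence can be resolved by edges of length zero.
Hence every non-general $\bA$ lies in some
$B_\theta(\partial\sigma_\theta)$. These sets, and the images of the
singular $B_\theta$, are contained in finitely many hyperplanes. Off
these hyperplanes $\bA$ is general, $\T(\bA)$ is finite, and all
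multiplicities are positive.
\end{remark}

Next we turn the $l$ distinguished points into legs. A \emph{marked
tree} $\tau$ is a trivalent tree with legs labelled
$p_1,\ldots,p_e,x_1,\ldots,x_l$, considered up to isomorphism. We hang
it from the leg $x_l$ and orient all other edges downwards. It has
$e+l-3$ bounded edges. Define
\[
B_\tau:N\oplus\ZZ^{e+l-3}\longrightarrow\Lambda,\qquad
(h_0,\ell)\longmapsto
\Big(h_0+\sum_{E\text{ above }x_i}\ell_Ev_E\bmod L_i\Big)_i,
\]
where the sum is over the bounded edges on the path from $x_l$ to
$x_i$. Put $\sigma_\tau=N_\RR\times\RR_{>0}^{e+l-3}$, and for
irrational $a\in\Lambda_\RR$ let
\[
D(a)=\sum_{\tau:\ a\in B_\tau(\sigma_\tau)}|\det B_\tau|.
\]

\begin{proposition}\label{tropical count}
If $\bA$ is general and $a$ is irrational and sufficiently close to
$\bA$, then $|G|\sum_{\T(\bA)}\mult(\Gamma,\bE,h)=D(a)$.
\end{proposition}

\begin{proof}
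The hyperplanes $s_i=s_k$, for $i\neq k$ with $E_i=E_k$, cut
$\sigma_\theta$ into open chambers. A preimage of $a$ is irrational
and so lies on none of these hyperplanes. Attaching a leg $x_i$ at the
$i$-th point, for each $i$, associates to a chamber a marked tree
$\tau$. The edge lengths of $\tau$ are the successive differences of
the numbers $0$, $s_i$, $\ell_E$ along the edges $E$ of $\Gamma$, and
the two base points $h_0$ differ by an integral linear function of
these lengths. This unimodular change of coordinates identifies the
chamber with $\sigma_\tau$ and $B_\theta$ with $B_\tau$.

Every marked tree in which no two legs $x_i$ share a vertex arises in
this way exactly once. The other marked trees have a bounded edge with
$v_E=0$, and hence $\det B_\tau=0$. Now apply
Lemma~\ref{sum over shapes}.
\end{proof}

\section{Rational curves on toric varieties}\label{sect algebraic}

For the primitive generator $u$ of a ray of $\Sigma$ let $D_u\subset X$
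be the toric prime divisor. A stable map $\varphi:C\to X$ is
\emph{torically transverse} if $\varphi^{-1}(T)$ is dense in $C$ and
$\varphi(C)$ avoids the toric strata of codimension at least two. It
has \emph{degree} $\Delta$ if for all $u$ and all $\lambda\ge1$ the
divisor $\varphi^*D_u$ has exactly $\Delta(\lambda u)$ points of
multiplicity $\lambda$. For $\bP=(P_1,\ldots,P_l)\in T^l$ let $M(\bP)$
be the set of isomorphism classes of torically transverse stable maps
$(C,x_1,\ldots,x_l,\varphi)$ of genus $0$ and degree $\Delta$ with
\[
\varphi(x_i)\in\GG(L_i\cap N).P_i,\qquad i=1,\ldots,l.
\]
This condition says that $(\varphi(x_i))_i$ and $\bP$ have the same
image in $Y$.

View $M_{0,e+l}$ as the space of distinct points
$p_1,\ldots,p_e,x_1,\ldots,x_{l-1}$ on the affine line modulo affine
transformations, with $x_l=\infty$. The variety $U=T\times M_{0,e+l}$
is irreducible of dimension $r$. A point $(c,p,x)\in U$ defines a map
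\begin{equation}\label{parametrization}
\varphi:\PP^1\longrightarrow X,\qquad
\varphi(z)=c\cdot\prod_{j=1}^e(z-p_j)^{v_j}.
\end{equation}
As $\sum_jv_j=0$, this does not depend on the affine coordinate, and
$\varphi(x_l)=c$. We obtain the \emph{evaluation map}
\[
\ev:U\longrightarrow Y,\qquad(c,p,x)\longmapsto(\varphi(x_i))_i.
\]
Put $\deg(\ev)=[\kk(U):\kk(Y)]$ if $\ev$ is dominant and $\deg(\ev)=0$
otherwise. In characteristic zero this is the number of points of a
general fiber.

\begin{proposition}\label{algebraic count}
For $\bP$ in a dense open subset of $T^l$ the set $M(\bP)$ is finite,
and $|G|\cdot\sharp M(\bP)=\deg(\ev)$.
\end{proposition}

\begin{proof}
Near $p_j$ the map \eqref{parametrization} is $(z-p_j)^{v_j}$ times a
regular map to $T$. So it is torically transverse of degree $\Delta$.
Conversely, let $\varphi:\PP^1\to X$ be torically transverse of degree
$\Delta$ with $\varphi(\infty)\in T$. The points mapping to the toric
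boundary can be labelled so that each $\varphi^*\chi^m$ has divisor
$\sum_j\langle m,v_j\rangle p_j$, and then $\varphi$ has the form
\eqref{parametrization}. The labelling is unique up to $G$. Thus the
elements of $M(\bP)$ with irreducible domain are the $G$-orbits in the
fiber of $\ev$ over the image of $\bP$. No non-trivial affine
transformation preserves a general set of $e\ge3$ points. So $G$ acts
freely outside a subset of $U$ of dimension less than $r$, and a
general fiber avoids this subset.

It remains to exclude domains with $k\ge1$ nodes. Suppose $b$ of the
nodes map to the toric boundary. The $k+1$ components of the
normalization then carry $l+(e-b)+2k$ special points, namely the
marked points and the preimages of the boundary and of the nodes.
There are finitely many possibilities for the dual tree, the
distribution of the special points and their contact orders with the
$D_u$. Fix one, and identify each component with $\PP^1$. As above,
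the special points determine $\varphi$ on each component up to
translation by $T$. On one component this leaves $n$ parameters. Going
outwards along the dual tree, the translation on each further
component is determined by the image of the node attaching it, up to a
one-dimensional stabilizer if this node maps to the boundary. So there
are at most $l+e+2k+n$ parameters in all. The group
$\operatorname{PGL}_2^{k+1}$ acts on them without changing the
$\varphi(x_i)$, and by stability it has finite stabilizers. Hence the
points $(\varphi(x_i))_i$ fill a subset of $Y$ of dimension at most
\[
l+e+2k+n-3(k+1)=r-k<\dim Y.\qedhere
\]
\end{proof}

\section{Valuations and trees}\label{sect valuations}

We now prove $\deg(\ev)=D(a)$. All fields in this section contain
$\kk$, and all valuations are real-valued and trivial on $\kk$. We
begin with two standard lemmas.

\begin{lemma}\label{monomial}
Let $b=(b_1,\ldots,b_r)\in\RR^r$ be irrational. Elements
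$t_1,\ldots,t_r$ of a valued field with values $b_1,\ldots,b_r$ are
algebraically independent over $\kk$. The rational function field
$\kk(t_1,\ldots,t_r)$ has exactly one valuation with these values. Its
value group is $\bigoplus_i\ZZ b_i$ and its residue field is $\kk$.
\end{lemma}

\begin{proof}
Distinct monomials $t^m$ have distinct values $\langle m,b\rangle$. So
a non-zero polynomial $\sum\alpha_mt^m$ necessarily has the finite
value $\min\{\langle m,b\rangle\,|\,\alpha_m\neq0\}$, attained by a
single lowest term. Lowest terms multiply, so this formula does define
a valuation. The residue of a quotient of two polynomials of equal
value is the quotient of their lowest coefficients.
\end{proof}

The second lemma is the fundamental equality of valuation theory in
residue characteristic zero, due to Ostrowski. The argument by traces
is classical, compare \cite{neukirch}, II.7.7.

\begin{lemma}\label{fundamental equality}
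Let $F/K$ be a finite field extension and $\nu$ a non-trivial
valuation on $K$ with residue field $\kk$. Then
\[
[F:K]=\sum_\mu\,[\mu(F^\times):\nu(K^\times)],
\]
where $\mu$ runs over the extensions of $\nu$ to $F$.
\end{lemma}

\begin{proof}
We use two facts on completions. For a finite separable extension,
$F\otimes_K\hat K=\prod_\mu\hat F_\mu$ (\cite{neukirch}, II.8.3). The
valuation of a complete field extends uniquely to every algebraic
extension (\cite{neukirch}, II.4.8). Completion preserves value groups
and residue fields, so by the first fact we may assume $K$ complete.
By the second there is then only one $\mu$, and conjugate elements
have equal values. The residue field of $F$ is algebraic over $\kk$,
hence equal to $\kk$.

Choose $f_1,\ldots,f_k\in F$ whose values represent the cosets of
$\nu(K^\times)$ in $\mu(F^\times)$. Elements with values in distinct
cosets are linearly independent over $K$, so $k\le[F:K]$. If
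$k<[F:K]$, there is a non-zero $f\in F$ with $\Tr_{F/K}(f/f_i)=0$ for
all $i$. After multiplying $f$ by an element of $K^\times$ we have
$f/f_i=1+\varepsilon$ with $\mu(\varepsilon)>0$, for some $i$. Then
$\Tr_{F/K}(\varepsilon)=-[F:K]$. But the left-hand side has positive
value, while the right-hand side has value zero.
\end{proof}

From now on $F=\kk(U)$. Normalize the affine coordinate by $p_1=0$,
$p_2=1$. Then
\[
S=\{p_1,\ldots,p_e,x_1,\ldots,x_{l-1}\}
\]
is a set of $e+l-1$ distinct elements of $F$, while $c$ and $\ev$ are
$F$-valued points of the tori $T$ and $Y$. Applying a valuation $\mu$
of $F$ to their coordinates gives points $\mu(c)\in N_\RR$ and
$\mu(\ev)\in\Lambda_\RR$.

Each marked tree $\tau$ provides coordinates on $U$, as follows. Its
legs other than $x_l$ are labelled by $S$. For distinct $s,s'\in S$
let $s\wedge s'$ be the lowest vertex above both. For each vertex $V$
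choose once and for all $t,t'\in S$ with $t\wedge t'=V$, and put
$y_V=t-t'$. For a bounded edge $E$ put
\[
q_E=y_{\partial^+E}/y_{\partial^-E}.
\]
If $V_0$ denotes the top vertex, then
$y_V=y_{V_0}\prod_{E\text{ above }V}q_E$. We say that a valuation
$\mu$ of $F$ has \emph{type} $\tau$ if $\mu(q_E)>0$ for all $E$.

\begin{lemma}\label{coordinates}
The $n$ coordinates of $c$ and the $q_E$ are algebraically independent
generators of $F$ over $\kk$. If $\mu$ has type $\tau$, then
\begin{equation}\label{values}
\mu(s-s')=\mu(y_{s\wedge s'})\quad\text{for }s\neq s',
\qquad\text{and}\qquad
\mu(\ev)=B_\tau\big(\mu(c),\mu(q)\big).
\end{equation}
\end{lemma}

\begin{proof}
We claim that
\begin{equation}\label{differences}
s-s'=y_{s\wedge s'}\cdot(\pm1+f),
\end{equation}
with $f$ an integral polynomial in the $q_E$ without constant term.
Let $V=s\wedge s'$ and $y_V=t-t'$. After possibly interchanging $s$
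and $s'$, the legs $s,t$ lie on one branch below $V$ and $s',t'$ on
the other. Write
\[
s-s'=y_V+(s-t)-(s'-t').
\]
By induction from below, each bracket is zero or a polynomial multiple
of some $y_W$ with $W$ strictly below $V$. Since $y_W/y_V$ is a
non-empty product of $q_E$'s, the claim follows.

In particular $s-s'\in y_{V_0}\cdot\kk[q]$. Hence every
$s=(s-p_1)/(p_2-p_1)$ lies in $\kk(q)$, and $F=\kk(c,q)$. These are
$r=\dim U$ generators, so they are algebraically independent.

If $\mu$ has type $\tau$, the last factor in \eqref{differences} has
value zero. This gives the first formula in \eqref{values}.
Substituting it in \eqref{parametrization} and using $\sum_jv_j=0$, we
get for $i<l$
\[
\mu(\varphi(x_i))
=\mu(c)+\sum_j\ \sum_{E\text{ above }x_i\wedge p_j}\mu(q_E)\,v_j
=\mu(c)+\sum_{E\text{ above }x_i}\mu(q_E)\,v_E.
\]
Together with $\varphi(x_l)=c$ this is the second formula.
\end{proof}

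\begin{proposition}\label{bijection}
Let $a\in\Lambda_\RR$ be irrational. Every valuation $\mu$ of $F$ with
$\mu(\ev)=a$ has a unique type, and this defines a bijection
\[
\{\mu\,|\,\mu(\ev)=a\}\longrightarrow
\{\tau\,|\,a\in B_\tau(\sigma_\tau)\}.
\]
If $\mu$ corresponds to $\tau$, the coordinates of $a$ generate a
subgroup of index $|\det B_\tau|$ in $\mu(F^\times)$.
\end{proposition}

\begin{proof}
Let $\mu(\ev)=a$. By a \emph{ball} we mean a subset of $S$ with at
least two elements of the form $\{s'\,|\,\mu(s'-s)\ge\rho\}$, where
$s\in S$, $\rho\in\RR$. Its \emph{depth} is the least value of a
difference of two of its elements. By the ultrametric inequality two
balls are nested or disjoint, a proper subball has greater depth, and
$\mu(s-s')$ is the depth of the smallest ball containing $s$ and $s'$.
So the balls are the vertices of a rooted tree with leaves $S$, in
which every vertex has at least two children. Such a tree has at most
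$\sharp S-1=e+l-2$ vertices, with equality only if every vertex has
exactly two children.

On the other hand, by \eqref{parametrization} the $n+e+l-3$
coordinates of $a$ are integral combinations of the depths and of the
$n$ coordinates of $\mu(c)$. As $a$ is irrational, there are at least
$e+l-3$ distinct non-zero depths. The depth $\mu(p_2-p_1)=0$ occurs as
well. So equality holds, and adding a leg $x_l$ at the root gives a
marked tree $\tau$. Since $\mu(y_V)$ is the depth of $V$, the
valuation has type $\tau$. The type is unique: by \eqref{values}, for
any type of $\mu$ the balls are exactly the sets of legs below its
vertices.

Now fix $\tau$. If $\mu$ has type $\tau$ and $\mu(\ev)=a$, then by
\eqref{values} the point $b=(\mu(c),\mu(q))$ of $\sigma_\tau$
satisfies $B_\tau(b)=a$. Conversely, suppose $a=B_\tau(b)$ with
$b\in\sigma_\tau$. Then $b$ is unique and irrational. By
Lemmas~\ref{monomial} and~\ref{coordinates} there is exactly one
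valuation of $F$ with $(\mu(c),\mu(q))=b$. It has type $\tau$ and
satisfies $\mu(\ev)=a$. This proves bijectivity. Finally, the
coordinates of $b$ form a basis of $\mu(F^\times)$, and the matrix of
$B_\tau$ expresses the coordinates of $a$ in this basis.
\end{proof}

\begin{corollary}\label{degree formula}
For every irrational $a\in\Lambda_\RR$ we have $\deg(\ev)=D(a)$.
\end{corollary}

\begin{proof}
If $\ev$ is not dominant, its coordinates are algebraically dependent.
By Lemma~\ref{monomial} no valuation satisfies $\mu(\ev)=a$, so
$D(a)=0$ by the proposition. If $\ev$ is dominant, let $\nu$ be the
unique valuation on $K=\kk(Y)\subset F$ with $\nu(\ev)=a$. Its residue
field is $\kk$, its value group is generated by the coordinates of
$a$, and its extensions to $F$ are the $\mu$ with $\mu(\ev)=a$. By the
proposition, the sum in Lemma~\ref{fundamental equality} is $D(a)$.
\end{proof}

\section{The Main Theorem}\label{sect main}

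The two numbers compared in \cite{NS}, Section~8, are the following.

\begin{definition}
For a general affine constraint $\bA$ and for general $\bP\in T^l$ put
\begin{center}\fbox{
$\displaystyle N^{\mathrm{trop}}_{0,\Delta}(\bA):=
\sum_{(\Gamma,\bE,h)\in\T(\bA)}w(\Gamma,\bE)\cdot\D\cdot
\prod_{i=1}^l\delta_i,\qquad
N^{\mathrm{alg}}_{0,\Delta}(\bL):=\sharp M(\bP).$}
\end{center}
\end{definition}

\begin{theorem}[Nishinou--Siebert]\label{main theorem}
For $\bP$ in a dense open subset of $T^l$ the set $M(\bP)$ is finite
of constant cardinality, so that $N^{\mathrm{alg}}_{0,\Delta}(\bL)$ is
well defined. For every general affine constraint $\bA$ parallel to
$\bL$,
\begin{center}\fbox{
$\displaystyle N^{\mathrm{alg}}_{0,\Delta}(\bL)=
N^{\mathrm{trop}}_{0,\Delta}(\bA).$}
\end{center}
\end{theorem}

\begin{corollary}
The number $N^{\mathrm{trop}}_{0,\Delta}(\bA)$ is the same for all
general $\bA$ parallel to $\bL$.
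\end{corollary}

\begin{proof}[Proof of the theorem]
The first statement is contained in Proposition~\ref{algebraic count}.
Choose an irrational $a\in\Lambda_\RR$ close to $\bA$.
Proposition~\ref{algebraic count}, Corollary~\ref{degree formula} and
Proposition~\ref{tropical count} give, in this order,
\[
|G|\cdot N^{\mathrm{alg}}_{0,\Delta}(\bL)=\deg(\ev)=D(a)
=|G|\cdot N^{\mathrm{trop}}_{0,\Delta}(\bA).\qedhere
\]
\end{proof}

\begin{remark}\label{few ends}
In \cite{NS} both the degree of a tropical curve and the map $\Phi$
are defined through the vertex adjacent to each leg. The tropical
number therefore presupposes a tree with a vertex, that is, $e\ge3$.
The only other non-constant curves have $e=2$. For these $G$ is
trivial, $D(a)$ is still defined, and Sections~\ref{sect algebraic}
and~\ref{sect valuations} give $N^{\mathrm{alg}}_{0,\Delta}(\bL)=D(a)$
as before.
\end{remark}

\section{An example}

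The following small case shows how splitting and ramification of $\nu$
trade off as the constraints move. Take $X=\PP^2$, the degree $(1,0)$,
$(0,1)$, $(-1,-1)$, and $L_1=L_2=0$, $L_3=\QQ\cdot(1,-1)$. In
coordinates $\xi,\eta$ on $T$ we are counting the intersection points
of the line through $P_1$ and $P_2$ with a hyperbola $\xi\eta=t$. The
field $K$ is generated by $t$ and the four coordinates of $P_1$,
$P_2$. Write the line as $\xi/\alpha+\eta/\beta=1$, where $\alpha$ and
$\beta$ are rational functions of these four coordinates. Then
\[
F=K\Big(\sqrt{1-4t/(\alpha\beta)}\Big).
\]
The tropical line has its vertex at $(\nu(\alpha),\nu(\beta))$, and
the third constraint is the ordinary line on which the two coordinates
add up to $\nu(t)$.

If $\nu(t)>\nu(\alpha\beta)$, the radicand is a square in the
completion of $K$. So $\nu$ has two unramified extensions.
Correspondingly, the constraint meets the two legs in directions
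$(1,0)$ and $(0,1)$, which gives two marked curves of multiplicity
one.

If $\nu(t)<\nu(\alpha\beta)$, the radicand has value
$\nu(t)-\nu(\alpha\beta)$, which is not divisible by two in
$\nu(K^\times)$. So $\nu$ has a single extension, of ramification
index two. Now the constraint meets only the leg in direction
$(-1,-1)$, and the one marked curve has multiplicity
$\delta_3=[\ZZ^2:\ZZ(1,1)+\ZZ(1,-1)]=2$.

\end{document}
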